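\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\bsr}{bsr}
\DeclareMathOperator{\dsr}{dsr}
\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Ext}[1]{\textup{(Ext$_{#1}$)}}

\begin{document}

\title[The Bass and Dense Stable Ranks]{The Bass and Dense Stable Ranks of Commutative Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

We show that the Bass stable rank and the dense stable rank of a commutative Banach algebra can be different, already for a uniform algebra with two generators. We also prove a dimension formula for both ranks, which extends Vaserstein's theorem on $C(X)$ to all commutative Banach algebras. Together these results determine all possible values of the pair of ranks.

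Throughout, $A$ is a commutative unital complex Banach algebra and $M=M(A)$ is its maximal ideal space. Let $U_n(A)$ be the set of invertible $n$-tuples, that is, those whose Gelfand transforms have no common zero. A tuple $(f,g)\in U_{n+1}(A)$, with $f\in A^n$, is \emph{reducible} if $f+gh\in U_n(A)$ for some $h\in A^n$. A \emph{dense morphism} is a continuous unital homomorphism with dense image between commutative Banach algebras. Each of the following ranks is the least $n\ge1$ with the stated property, or $\infty$ if there is none.
\begin{itemize}
\item The \emph{Bass stable rank} $\bsr(A)$: all tuples in $U_{n+1}(A)$ are reducible.
\item The \emph{dense stable rank} $\dsr(A)$: every dense morphism $A\to B$ maps $U_n(A)$ onto a dense subset of $U_n(B)$.
\item The \emph{topological stable rank} $\tsr(A)$: the set $U_n(A)$ is dense in $A^n$.
\end{itemize}
They were introduced by Bass \cite{ba}, by Corach and Su\'arez \cite{cs2}, and by Rieffel \cite{ri}, respectively, and they satisfy $\bsr(A)\le\dsr(A)\le\tsr(A)$; see \cite[Section 2]{mw}. The first governs interpolation by invertible tuples, and the second governs Runge approximation by invertible tuples.

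In the classical examples the first two ranks agree. For $C(X)$ both equal $\lfloor\frac12\dim X\rfloor+1$, by Vaserstein \cite{va} and Rieffel \cite{ri}. For the algebra of the $N$-dimensional polydisk both equal $\lfloor N/2\rfloor+1$, see \cite{cs2}. Treil \cite{tr} proved that $\bsr(H^\infty)=1$, and $\dsr(H^\infty)=1$ is due to Su\'arez \cite{su} and Nicolau and Su\'arez \cite{ns}; see also Brudnyi \cite{br}. Mortini and Wick \cite{mw} obtained the same two values for $H^\infty+C$, and recorded as an open problem whether $\bsr(A)=\dsr(A)$ for every $A$.

The answer is negative. For each $n\ge1$ we construct a polynomially convex compact set $K\subseteq\C^{2n}$ such that the uniform closure $P(K)$ of the polynomials on $K$ satisfies
$$\bsr(P(K))=n,\qquad \dsr(P(K))=n+1.$$

To describe the general situation, recall that a closed set $E\subseteq M$ is \emph{$A$-convex} if for every $x\in M\setminus E$ there is $a\in A$ with $|\hat a(x)|>\sup_E|\hat a|$. The empty set is included. For $k\ge0$ consider the property
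\begin{center}
\Ext{k}\quad every continuous map of an $A$-convex set into the sphere $S^k$\\ has a continuous extension $M\to S^k$.
\end{center}
We call the least such $k$ the \emph{convex dimension} $d(A)$, and put $d(A)=\infty$ if there is none. For $A=C(X)$ all closed sets are $A$-convex, and $d(A)=\dim X$ by Alexandroff's characterization of the covering dimension. We prove that for every $A$
$$\Bigl\lceil\frac{d(A)}2\Bigr\rceil\le\bsr(A)\le\dsr(A)=\Bigl\lfloor\frac{d(A)}2\Bigr\rfloor+1 .$$
Thus the two ranks coincide when $d(A)$ is odd or infinite, and they never differ by more than one. The algebras $P(K)$ show that the lower bound is attained in every positive even dimension.

The link between stable ranks and maps into odd-dimensional spheres is due to Corach, Larotonda and Su\'arez \cite{cl,cs1,cs2}. In \cite{cs2} the dense stable rank is also used to give an estimate in Swan's problem \cite{sw} on the stable rank of dense subalgebras; see \cite{bad,ni} for later work. The new ingredients here are the example and Theorem \ref{even}, which says that the Bass stable rank controls maps into even-dimensional spheres.

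In Section \ref{one} we recall the Oka principle and the extension criteria that follow from it. In Section \ref{two} we prove the dimension formula. We also show that $d(A)$ is a local invariant, and deduce that all Douglas algebras have Bass and dense stable rank one. In Section \ref{three} we construct the sets $K$ and determine the stable ranks of $P(K)$.

\section{Extension Problems and the Oka Principle}\label{one}

We write $a$ also for the Gelfand transform of $a\in A$. All maps between topological spaces are continuous. A \emph{hull} is the common zero set in $M$ of a family of elements of $A$, and $Z(g)$ is the zero set of $g$. We use the following elementary facts.

\begin{enumerate}
\item[(C1)] Intersections of $A$-convex sets are $A$-convex. If $a\in A$ and $T\subseteq\C$ is compact and polynomially convex, then $a^{-1}(T)$ is $A$-convex. In particular, hulls and the sets $\{\re a\le c\}$ and $\{\re a=c\}$ are $A$-convex.
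\item[(C2)] The union of an $A$-convex set $E$ and a hull $Z$ is $A$-convex. Indeed, for $x\notin E\cup Z$ take $a,b\in A$ with $a(x)=b(x)=1$, $\sup_E|a|<1$ and $b|_Z=0$, and consider $a^Nb$ for large $N$.
\item[(C3)] A dense morphism $\theta:A\to B$ identifies $M(B)$ with an $A$-convex subset of $M$, since a character dominated by $a\mapsto\|\theta(a)\|$ factors through $B$. A subset of $M(B)$ is $B$-convex if and only if it is $A$-convex. For a nonempty $A$-convex set $E$, the uniform closure $A_E$ of $A|_E$ has maximal ideal space $E$.
\end{enumerate}

Extension problems for $S^k$ and for $\R^{k+1}\setminus\{0\}$ are equivalent. By Borsuk's homotopy extension theorem, the extendability of a map from a closed subset depends only on its homotopy class. Both facts are used without further mention.

We need two cases of the theorem of Novodvorskii \cite{no} and Taylor \cite{ta} on maps into complex homogeneous manifolds. Let $Q^k=\{x\in\C^{k+1}:x_0^2+\dots+x_k^2=1\}$. This manifold is homogeneous under $SO(k+1,\C)$ and contains $S^k$.

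\begin{theorem}[Novodvorskii, Taylor]\label{oka}
Let $B$ be a commutative unital Banach algebra.
\begin{enumerate}
\item The Gelfand transform induces a bijection from the set of components of $U_n(B)$ onto the set of homotopy classes of maps $M(B)\to\C^n\setminus\{0\}$.
\item For $k\ge1$, every map $M(B)\to Q^k$ is homotopic in $Q^k$ to the Gelfand transform of an element of $B^{k+1}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{rep}
Let $E$ be $A$-convex, $k\ge1$ and $\phi:E\to S^k$. Then $\phi$ is homotopic in $\R^{k+1}\setminus\{0\}$ to the restriction to $E$ of a map of each of the following forms:
\begin{enumerate}
\item $\re a$, with $a\in A^{k+1}$;
\item $z$, with $z\in A^n$, provided that $k=2n-1$;
\item $(\re t,z)$, with $t\in A$ and $z\in A^n$, provided that $k=2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By uniform approximation on $E$, it is enough to find such elements in $A_E$. Assertion (2) is then Theorem \ref{oka}(1). For the others, Theorem \ref{oka}(2) gives $b\in A_E^{k+1}$ homotopic to $\phi$ in $Q^k$. Compose this homotopy with
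$$x\mapsto\re x,\qquad\text{respectively}\qquad x\mapsto(\re x_0,\ x_1+ix_2,\dots,x_{2n-1}+ix_{2n}).$$
These two maps restrict to the identity on $S^k$. The first has no zero on $Q^k$, because $|\re x|^2-|\im x|^2=1$ there. The second has none either, because the vanishing of its last $n$ entries forces $x_0=\pm1$.
\end{proof}

The next criteria go back to Corach and Su\'arez \cite{cs1,cs2}. We include the short proof.

\begin{proposition}\label{crit}
Let $n\ge1$.
\begin{enumerate}
\item Every dense morphism $\theta:A\to B$ maps $U_n(A)$ onto a dense subset of $U_n(B)$ if and only if \Ext{2n-1} holds.
\item If, for every $g\in A$, every map $Z(g)\to S^{2n-1}$ extends to $M$, then $\bsr(A)\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta:A\to B$ be a dense morphism. Suppose that $b\in U_n(B)$, viewed as a map $M(B)\to\C^n\setminus\{0\}$, extends to $M$. By Theorem \ref{oka}(1), applied to $A$ and then to $B$, there is $u\in U_n(A)$ such that $\theta(u)$ and $b$ lie in the same component of $U_n(B)$.

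The group generated by the exponentials of $n\times n$ matrices over $B$ has open orbits in $U_n(B)$. Indeed, if $c^Tv=1$, then $v'=(1+(v'-v)c^T)v$, and this matrix has a logarithm when $v'$ is close to $v$. Hence
$$b=e^{X_1}\cdots e^{X_s}\theta(u)$$
for some matrices $X_j$ over $B$. Approximating the $X_j$ by matrices from $\theta(A)$, we see that $b$ lies in the closure of $\theta(U_n(A))$. If $\theta$ is onto, then the $X_j$ lift, and $b\in\theta(U_n(A))$.

(1) By (C3) and the above, \Ext{2n-1} is sufficient. Conversely, apply the density property to $A\to A_E$. By Lemma \ref{rep}(2), every map $E\to S^{2n-1}$ is then homotopic to $u|_E$ for some $u\in U_n(A)$, and so it extends.

(2) Let $(f,g)\in U_{n+1}(A)$. We may assume that $g$ is not invertible. Let $I$ be the closure of $gA$, so that $M(A/I)=Z(g)$. By the above, $f$ is congruent modulo $I$ to some $u\in U_n(A)$. Thus $u$ is a limit of tuples $f+gh$. Since $U_n(A)$ is open, one of them is invertible.
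\end{proof}

\section{A Dimension Formula for the Stable Ranks}\label{two}

\subsection{The Formula}

We first check that \Ext{k} holds for all $k\ge d(A)$.

\begin{lemma}\label{mono}
For every $k\ge0$, \Ext{k} implies \Ext{k+1}.
\end{lemma}

\begin{proof}
Let $E$ be $A$-convex and $\phi:E\to S^{k+1}$. By Lemma \ref{rep}(1), $\phi$ is homotopic to $(u_0,u')|_E$, where $(u_0,u')=\re a$ and $u'$ has values in $\R^{k+1}$. The set $E_0=E\cap\{u_0=0\}$ is $A$-convex, and $u'$ has no zero on it. Hence $u'|_{E_0}$ extends to a map $v':M\to\R^{k+1}\setminus\{0\}$. The map $(u_0,v')$ has no zero on $M$. On $E$, the linear homotopy from $(u_0,u')$ to $(u_0,v')$ avoids the origin. So $\phi$ extends.
\end{proof}

The main step is the following. It passes from zero sets of single elements to arbitrary $A$-convex sets, at the cost of one real dimension.

\begin{theorem}\label{even}
If $\bsr(A)=n<\infty$, then \Ext{2n} holds.
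\end{theorem}

\begin{proof}
Let $E$ be a nonempty $A$-convex set and $\phi:E\to S^{2n}$. By Lemma \ref{rep}(3), it suffices to extend a zero-free map $(\re t,z)|_E$, where $t\in A$ and $z\in A^n$. Put
$$Z=\{x\in M:z(x)=0\},\qquad E_\pm=\{x\in E\cap Z:\pm\re t(x)>0\}.$$
Then $E\cap Z$ is the disjoint union of the compact sets $E_+$ and $E_-$. We shall change $z$ outside $E$ so that its zero set no longer connects $E_+$ with $E_-$.

\medskip
{\sl Step 1:} We complete $z$ to an invertible $(n+1)$-tuple.

Choose $\tau:Z\to[-1,1]$ with $\tau=\pm1$ on $E_\pm$. Define $\gamma:E\cup Z\to S^1$ by
$$\gamma=1\ \text{ on }E,\qquad \gamma=-e^{i\pi\tau}\ \text{ on }Z.$$
The two definitions agree on $E\cap Z$. By (C2), $E\cup Z$ is $A$-convex. Lemma \ref{rep}(2) with $k=1$ therefore gives $g\in A$, zero-free on $E\cup Z$, such that $\gamma/g$ has a continuous logarithm there. Extend this logarithm to $\lambda\in C(M)$ and put $G=ge^{\lambda}$. Then $G=\gamma$ on $E\cup Z$.

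Since $g$ has no zero on $Z$, we have $(z,g)\in U_{n+1}(A)$. By hypothesis, there is $h\in A^n$ such that $z+gh$ has no zero on $M$.

\medskip
{\sl Step 2:} We cut the zero set of $z$.

Define a continuous map $\tilde z:M\to\C^n$ by
$$\tilde z=z+\min\{\re G,0\}\,e^{-\lambda}h,$$
and let $\tilde Z$ be its zero set. Where $\re G\ge0$, in particular on $E$, we have $\tilde z=z$. Where $G\in(-\infty,0]$, we have $\tilde z=z+gh\ne0$. Consider the closed sets
$$P_\pm=\{x\in\tilde Z:\re G(x)\le0,\ \pm\im G(x)\le0\}\ \cup\ \{x\in\tilde Z\cap Z:\pm\tau(x)\ge\tfrac12\}.$$

These sets cover $\tilde Z$. Indeed, if $x\in\tilde Z$ and $\re G(x)>0$, then $x\in Z$ and $-\cos\pi\tau(x)>0$, so that $|\tau(x)|>\frac12$.

They are also disjoint. Their first parts do not meet, because $G\notin(-\infty,0]$ on $\tilde Z$, and their second parts clearly do not meet. Finally, if $x\in Z$, $\pm\tau(x)\ge\frac12$ and $\re G(x)\le0$, then $\tau(x)=\pm\frac12$ and $G(x)=\mp i$. Such a point is not in the first part of $P_\mp$.

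Note that $E_\pm\subseteq P_\pm$. Choose $\sigma:M\to\R$ with $\sigma=\pm1$ on $P_\pm$. Then $(\sigma,\tilde z)$ has no zero on $M$. On $E$ it equals $(\sigma,z)$, and $\sigma$ has the same sign as $\re t$ on $E\cap Z$. So on $E$ the linear homotopy from $(\sigma,\tilde z)$ to $(\re t,z)$ avoids the origin. Hence $\phi$ extends to $M$.
\end{proof}

\begin{theorem}\label{formula}
For every commutative unital Banach algebra $A$,
$$\Bigl\lceil\frac{d(A)}2\Bigr\rceil\le\bsr(A)\le\dsr(A)=\Bigl\lfloor\frac{d(A)}2\Bigr\rfloor+1 .$$
In particular $\dsr(A)\le\bsr(A)+1$, and $\bsr(A)=\dsr(A)$ whenever $d(A)$ is odd or infinite.
\end{theorem}

\begin{proof}
By Proposition \ref{crit}(1) and Lemma \ref{mono}, $\dsr(A)$ is the least $n$ with $2n-1\ge d(A)$. This is the equality. Since hulls are $A$-convex, Proposition \ref{crit}(2) gives $\bsr(A)\le\dsr(A)$. Finally, $d(A)\le2\bsr(A)$ by Theorem \ref{even}.
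\end{proof}

\begin{corollary}\label{dense}
Let $A\to B$ be a dense morphism. Then $d(B)\le d(A)$ and $\bsr(B)\le\bsr(A)+1$. If moreover $M(B)=M(A)$, then $d(B)=d(A)$. In that case the two Bass stable ranks differ by at most one, and they are equal if $d(A)$ is odd or infinite.
\end{corollary}

\begin{proof}
The assertions on $d$ follow from (C3), and the others from Theorem \ref{formula}.
\end{proof}

For instance, Swan's problem has a positive answer for every dense inverse-closed Banach subalgebra of $C(X)$ when $\dim X$ is odd. No smoothness or symmetry assumption on the subalgebra is needed.

\subsection{Localization and Douglas Algebras}

Like the covering dimension, $d(A)$ can be computed locally. By Theorem \ref{formula}, the same is then true of $\dsr(A)$.

\begin{proposition}\label{local}
If the interiors of the nonempty $A$-convex sets $X_1,\dots,X_s$ cover $M$, then $d(A)=\max_i d(A_{X_i})$.
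\end{proposition}

\begin{proof}
Denote the maximum by $k$. By Corollary \ref{dense}, $k\le d(A)$, so we may assume that $k<\infty$. Let $E$ be $A$-convex, and extend a given map $\phi:E\to S^k$ to an open neighborhood $W$ of $E$.

By compactness, and after taking powers, there is $a\in A^N$ whose Euclidean length satisfies $|a|<\frac12$ on $E$ and $|a|>1$ outside $W$. We append to $a$ small multiples of finitely many further elements of $A$. By the definition of the Gelfand topology, we can thereby arrange that, for some $\rho>0$, every set whose image under $a$ has diameter less than $\rho$ lies in one of the $X_i$. Fix $R>\max_M|a|$ and $0<\eta<\min\{\frac12,\rho^2/(16R)\}$.

The map $\phi|_E$ extends to $\{|a|\le1\}$. It suffices to show that, if it extends to $\{|a|\le r\}$ with $1\le r\le R$, then it extends to $\{|a|\le r+\eta\}$. Choose unit vectors $e_1,\dots,e_p\in\C^N$ such that the polytope defined by $\re\langle\zeta,e_j\rangle\le r-\eta$, $1\le j\le p$, lies in the ball of radius $r$. For $0\le j\le p$ put
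$$C_j=\{x\in M:|a(x)|\le r+\eta,\ \ \re\langle a(x),e_l\rangle\le r-\eta\text{ for }1\le l\le j\}.$$
These sets are $A$-convex by (C1), and $E\subseteq C_p\subseteq\{|a|\le r\}$. The image of $C_{j-1}\setminus C_j$ under $a$ lies in a spherical cap of diameter at most $4\sqrt{r\eta}<\rho$. So $C_{j-1}\setminus C_j$ lies in some $X_i$. Any map $C_j\to S^k$ can therefore be extended to $C_{j-1}$, by extending its restriction to $C_j\cap X_i$ over $X_i$. After $p$ steps we reach $C_0=\{|a|\le r+\eta\}$.
\end{proof}

As an application, we extend the values found in \cite{mw} for $H^\infty+C$ to all Douglas algebras.

\begin{corollary}
Every closed algebra $B$ between $H^\infty$ and $L^\infty$ of the unit circle satisfies $\bsr(B)=\dsr(B)=1$.
\end{corollary}

\begin{proof}
We know that $\dsr(H^\infty)=1$ by \cite{ns,su}, that is, $d(H^\infty)\le1$. Let $u$ be inner, and let $B_u$ be the closed algebra generated by $H^\infty$ and $\bar u$. Then $M(B_u)=\{x\in M(H^\infty):|u(x)|=1\}$. Cover the circle by the interiors of two proper closed arcs, and let $X_1,X_2$ be their preimages under $u$. These sets are $H^\infty$-convex, and on each of them $\bar u$ is a uniform limit of polynomials in $u$. Hence $(B_u)_{X_i}=(H^\infty)_{X_i}$, and Proposition \ref{local} gives $d(B_u)\le1$.

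Let $\mathcal U$ be the semigroup of inner functions invertible in $B$. By the Chang--Marshall theorem \cite[Chapter IX]{ga}, the functions $f\bar u$ with $f\in H^\infty$ and $u\in\mathcal U$ are dense in $B$, and $M(B)=\bigcap_{u\in\mathcal U}M(B_u)$. Let $E$ be $B$-convex, and let $\check E$ be the smallest $H^\infty$-convex set containing it. Since $|f\bar u|=|f|$ on $M(B)$, we have $\check E\cap M(B)=E$.

A map $E\to S^1$ extends to an open neighborhood $W$ of $E$ in $M(H^\infty)$. By compactness, $\check E\cap M(B_u)\subseteq W$ for some $u\in\mathcal U$. The set on the left is $B_u$-convex, so the map extends from it to $M(B_u)\supseteq M(B)$. Thus $d(B)\le1$, and Theorem \ref{formula} applies.
\end{proof}

\section{Uniform Algebras with Different Stable Ranks}\label{three}

Fix $n\ge1$ and put $m=2n$. Our set $K\subseteq\C^m$ will consist of an $m$-cell $S$ and countably many pieces of complex lines accumulating at $S$. The boundary sphere of $S$ is polynomially convex, and this forces $\dsr(P(K))>n$. On the other hand, no zero set of a holomorphic function encloses a part of $S$. The lines serve to transfer this property to all functions in $P(K)$.

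The approximation of a higher-dimensional domain by curves is in the spirit of Cole's counterexample to the corona theorem \cite{gam}. The transfer by very fast approximation is the principle behind Bernstein's quasianalytic classes.

\subsection{The Cell}

Let $\psi:\R\to[-1,1]$ be continuous and nowhere differentiable, and let $\e=1/(2m)$. Put
$$\alpha_j(s)=\e\int_0^s\psi(v)^{j-1}\,dv\quad(2\le j\le m),\qquad\beta(s)=\int_0^s\alpha_2(v)\,dv.$$
On the cube $\Omega=(-1,1)^m$ define
$$y(x)=\bigl(\beta(x_2),\alpha_2(x_1),\dots,\alpha_m(x_1)\bigr),\qquad\Phi(x)=x+iy(x).$$
The map $y$ is of class $C^1$, with Lipschitz constant at most $\e\sqrt m\le\frac12$. In particular the complex matrix $1+iy'(x)$ is invertible. Let $D=\{x\in\R^m:|x|\le\frac12\}$ and $S=\Phi(D)$.

The first lemma is standard for Lipschitz graphs over $\R^m$.

\begin{lemma}\label{pc}
Every compact subset $E$ of $S$ is polynomially convex.
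\end{lemma}

\begin{proof}
Let $\zeta\notin E$ and $\xi=\re\zeta$. If $\xi\notin\Omega$, one of the functions $e^{\pm z_j}$ separates $\zeta$ from $E$. Otherwise put $q(z)=\sum_j(z_j-\Phi_j(\xi))^2$. Then
$$\re q(\Phi(x))\ge\tfrac34|x-\xi|^2,\qquad q(\zeta)=-|\im\zeta-y(\xi)|^2.$$
So $\re q(\zeta)\le0\le\min_E\re q$, and at least one inequality is strict because $\zeta\notin E$. Thus $|e^{-q(\zeta)}|>\max_E|e^{-q}|$.
\end{proof}

\begin{lemma}\label{path}
Let $h$ be holomorphic on a connected open set $U\supseteq S$. Every $x\in D$ with $h(\Phi(x))\ne0$ can be joined to $\partial D$ by a path in $D$ on which $h\circ\Phi$ has no zero.
\end{lemma}

\begin{proof}
{\sl Step 1:} If $c_0,\dots,c_r$ are real $C^1$-functions on an open interval $J$ and $\sum_jc_j\psi^j=0$ on $J$, then all $c_j$ vanish on $J$.

This is clear for $r=0$. For $r\ge1$, suppose that $\sum_jjc_j\psi^{j-1}$ is nonzero at some point. By the implicit function theorem and the continuity of $\psi$, the function $\psi$ is then of class $C^1$ near that point, which is false. So $\sum_jjc_j\psi^{j-1}=0$ on $J$, and the claim follows by induction.

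\medskip
{\sl Step 2:} Let $g$ be holomorphic on $U$. There is no nonempty $C^1$-hypersurface $H\subseteq\Phi^{-1}(U)$ such that $g=0$ and $dg\ne0$ on $\Phi(H)$.

Suppose that $H$ exists. The functions $w_j=(\partial g/\partial z_j)\circ\Phi$ are of class $C^1$. The partial derivatives $a_j=\partial(g\circ\Phi)/\partial x_j$ are
$$a_1=w_1+i\e\sum_{j=2}^mw_j\psi(x_1)^{j-1},\qquad a_2=w_2+i\beta'(x_2)w_1,\qquad a_l=w_l\quad(l\ge3).$$
Since $1+iy'$ is invertible, the vector $a=(a_1,\dots,a_m)$ has no zero on $H$. Its real and imaginary parts are both normal to $H$. So at each point of $H$ it is a nonzero complex multiple of a real normal vector. In particular, $\im(a_1\bar a_l)=0$ on $H$ for every $l$.

Assume first that $a_l\ne0$ at some point of $H$, for some $l\ge2$. Near this point $H$ is a graph over the coordinates other than $x_l$. So $H$ contains a $C^1$-curve, parametrized by $x_1$, on which $a_l\ne0$. Since $\beta\in C^2$, the functions $w_j$ and $a_l$ are $C^1$-functions of $x_1$ along the curve. There we have
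$$0=\im(a_1\bar a_l)=\im(w_1\bar a_l)+\e\sum_{j=2}^m\re(w_j\bar a_l)\,\psi(x_1)^{j-1}.$$
By Step 1, $\im(w_1\bar a_l)=0$ and $\re(w_j\bar a_l)=0$ for all $j\ge2$. If $l\ge3$, this gives $|a_l|^2=\re(w_l\bar a_l)=0$. If $l=2$, it gives
$$|a_2|^2=\re(w_2\bar a_2)-\beta'(x_2)\im(w_1\bar a_2)=0.$$
Both conclusions contradict $a_l\ne0$.

Hence $a_2=\dots=a_m=0$ on $H$, and $H$ contains an open piece of a hyperplane $x_1=c$. On this piece $w_1\ne0$, since otherwise all $w_j$ would vanish at one point. So $\{g=0\}$ is locally a graph $z_1=\kappa(z_2,\dots,z_m)$ with $\kappa$ holomorphic, and
$$c+i\beta(x_2)=\kappa\bigl(x_2+i\alpha_2(c),\dots,x_m+i\alpha_m(c)\bigr)$$
on an open set. Thus $\beta$ is real analytic on an interval. This is impossible, because $\beta''=\e\psi$.

\medskip
{\sl Step 3:} We construct the path.

We may assume that $h\not\equiv0$. Take an open ball $D'$ with $D\subseteq D'\subseteq\Phi^{-1}(U)$, and let $N$ be the zero set of $h\circ\Phi$ in $D'$. Every zero of $h$ has finite order. Hence $N$ is covered by the countably many locally closed sets
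$$N_g=\{x\in D':g(\Phi(x))=0,\ dg(\Phi(x))\ne0\},$$
where $g$ runs through $h$ and its partial derivatives of all orders.

The differential of $g\circ\Phi$ has no zero on $N_g$. So $N_g$ lies locally in a $C^1$-hypersurface, given by the vanishing of the real or the imaginary part of $g\circ\Phi$. By Step 2, $N_g$ has empty interior in this hypersurface.

We now use three classical facts from \cite[Chapters III and IV]{hw}. A subset of $\R^{m-1}$ with empty interior has dimension at most $m-2$. A countable union of compact sets of dimension at most $m-2$ has dimension at most $m-2$. A set of dimension at most $m-2$ cannot disconnect an open ball in $\R^m$. It follows that the open set $D'\setminus N$ is connected and dense in $D'$. Join $x$ within $D'\setminus N$ to a point outside $D$, and stop the path when it first meets $\partial D$.
\end{proof}

\subsection{The Lines}

For $r>0$ let $\Lambda(r)=r(\Z+i\Z)^m$. Let $V(r)$ be the union of the complex lines that pass through a point of $\Lambda(r)$ and are parallel to a coordinate axis. A bounded set meets only finitely many of these lines.

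\begin{lemma}\label{grid}
Let $U\subseteq\C^m$ be open, $F\subseteq U$ compact and $\eta>0$. For all sufficiently small $r>0$ the following holds. If $f:V(r)\cap U\to\C$ is bounded by $1$ and holomorphic on each line, then there is a holomorphic function $h$ on $U$, bounded by $1$, such that $|f-h|\le\eta$ on $\Lambda(r)\cap F$.
\end{lemma}

\begin{proof}
Suppose that this fails for functions $f_\nu$ and numbers $r_\nu\to0$. Let $\Delta$ be a polydisk with compact closure in $U$. By Cauchy's estimate, the $f_\nu$ are uniformly Lipschitz on the intersections of the lines with $\Delta$. Two lattice points in $\Delta$ can be joined by changing one coordinate at a time. So the $f_\nu$ are uniformly Lipschitz on $\Lambda(r_\nu)\cap\Delta$.

Let $[z]_\nu$ be a lattice point nearest to $z$, chosen coordinate by coordinate. By the Arzel\`a--Ascoli argument, a subsequence of the functions $z\mapsto f_\nu([z]_\nu)$ converges locally uniformly on $U$ to a continuous function $h$ with $|h|\le1$. For fixed $z_2,\dots,z_m$, the holomorphic functions $z_1\mapsto f_\nu(z_1,[z_2]_\nu,\dots,[z_m]_\nu)$ differ from these by $O(r_\nu)$, locally uniformly. So $h$ is holomorphic in $z_1$, and likewise in the other variables. Thus $h$ is holomorphic, and $\max_{\Lambda(r_\nu)\cap F}|f_\nu-h|\to0$ along the subsequence. This is a contradiction.
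\end{proof}

We now define $K$. By Lemma \ref{pc}, there are polynomially convex compact neighborhoods $L_1\supseteq L_2\supseteq\cdots$ of $S$ with $\bigcap_kL_k=S$. Let $U_k$ be the component of the interior of $L_k$ that contains $S$, and let $F_k\subseteq U_k$ be a compact neighborhood of $S$. Let $\mathcal B_k$ be the set of holomorphic functions on $U_k$ bounded by $1$. It is compact for locally uniform convergence, and $\mathcal B_k|_{U_{k+1}}\subseteq\mathcal B_{k+1}$.

The pairs $(h,x)\in\mathcal B_k\times D$ with $|h(\Phi(x))|\ge1/k$ form a compact set. For each pair, Lemma \ref{path} gives a path from $x$ to $\partial D$ on which $|h\circ\Phi|$ has a positive lower bound. After adding a short segment, the same path works for all nearby pairs, with half that bound. Hence there is $\delta_k>0$ with the following property.
\begin{enumerate}
\item[(i)] If $h\in\mathcal B_k$, $x\in D$ and $|h(\Phi(x))|\ge1/k$, then $x$ can be joined to $\partial D$ by a path in $D$ on which $|h\circ\Phi|>\delta_k$.
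\end{enumerate}
We may assume that $\delta_{k+1}\le\delta_k/2$. Put $\eta_k=\delta_k/8$. Choose a strictly decreasing sequence $r_k$ of powers of $\frac12$, so small that the following two conditions hold.
\begin{enumerate}
\item[(ii)] The conclusion of Lemma \ref{grid} holds for $U_k$, $F_k$, $\eta_k$ and $r=r_k$.
\item[(iii)] If $p\in S$ and $p_k$ is a point of $\Lambda(r_k)$ nearest to $p$, then $p_k\in F_k\cap F_{k+1}$ and $|h(p)-h(p_k)|\le\eta_k$ for all $h\in\mathcal B_{k+1}$.
\end{enumerate}
The last condition can be met by Cauchy's estimate. The lattices $\Lambda(r_k)$ and the sets $V_k=V(r_k)$ increase with $k$. Define
$$K=S\cup\bigcup_{k=1}^\infty(V_k\cap L_k).$$
Since the $L_k$ decrease to $S$, the set $K$ is compact. For every $N$,
\begin{equation}\label{split}
K\subseteq L_{N+1}\cup(V_N\cap L_1).
\end{equation}

\begin{lemma}\label{Kpc}
The set $K$ is polynomially convex. Hence $M(P(K))=K$, and the $P(K)$-convex sets are the polynomially convex subsets of $K$.
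\end{lemma}

\begin{proof}
Since $K\subseteq L_1$, it suffices to consider $\zeta\in L_1\setminus K$. Let $N$ be the largest index with $\zeta\in L_N$. Then $\zeta\notin V_N$. So there is a polynomial $p$ with $p(\zeta)=1$ that vanishes on the finitely many lines of $V_N$ meeting $L_1$. There is also a polynomial $q$ with $q(\zeta)=1>\max_{L_{N+1}}|q|$. By \eqref{split}, $\max_K|pq^s|<1$ for large $s$.
\end{proof}

\begin{lemma}\label{nonsep}
For every $g\in P(K)$, the set $\{x\in D:g(\Phi(x))=0\}$ has connected complement in $\R^m$.
\end{lemma}

\begin{proof}
We may assume that $|g|\le1$ on $K$. As a uniform limit of polynomials, $g$ is holomorphic on each line of $V_k$ inside $U_k$. By (ii), there is $h_k\in\mathcal B_k$ with $|g-h_k|\le\eta_k$ on $\Lambda(r_k)\cap F_k$.

Let $p\in S$, and let $p_k$ be as in (iii). This point lies in $K$, in $\Lambda(r_k)\cap F_k$, and in $\Lambda(r_{k+1})\cap F_{k+1}$. Therefore
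$$|h_k(p)-g(p_k)|\le2\eta_k,\qquad|h_{k+1}(p)-g(p_k)|\le\eta_k+\eta_{k+1}\le2\eta_k.$$
Since $p_k\to p$ and $g$ is continuous on $K$, the first inequality shows that $h_k(p)\to g(p)$. Together, the two inequalities give $|h_k(p)-h_{k+1}(p)|\le4\eta_k$. Summing, we obtain
$$|g-h_k|\le8\eta_k=\delta_k\quad\text{on }S.$$

Now let $x\in D$ and $g(\Phi(x))\ne0$. For large $k$ we have $|h_k(\Phi(x))|\ge1/k$. By (i), $x$ can be joined to $\partial D$ by a path in $D$ on which $|h_k\circ\Phi|>\delta_k$. On this path $g\circ\Phi$ has no zero. Since $\R^m\setminus D$ is connected, the assertion follows.
\end{proof}

\subsection{The Stable Ranks of $P(K)$}

We recall Borsuk's separation theorem \cite[Chapter VI]{hw}. If $k\ge2$ and a compact set $N\subseteq\R^k$ has connected complement, then every map $N\to S^{k-1}$ is homotopic to a constant, and so extends to $\R^k$.

\begin{theorem}\label{example}
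For every $n\ge1$, the polynomially convex set $K\subseteq\C^{2n}$ constructed above satisfies
$$d(P(K))=2n,\qquad\bsr(P(K))=n,\qquad\dsr(P(K))=\tsr(P(K))=n+1.$$
\end{theorem}

\begin{proof}
{\sl Step 1:} We show that $\bsr(P(K))\le n$.

Let $g\in P(K)$ and $\phi:Z(g)\to S^{2n-1}$. By Proposition \ref{crit}(2), it suffices to extend $\phi$ to $K$. By Lemma \ref{nonsep} and Borsuk's theorem, the restriction of $\phi$ to $Z(g)\cap S$ extends to $S$. Thus $\phi$ extends to $Z(g)\cup S$, and then to a neighborhood of this set. For some $N$ it is therefore defined on
$$Y_0=Z(g)\cup(K\cap L_{N+1}).$$
By \eqref{split}, the rest of $K$ is covered by finitely many complex lines $\ell_1,\dots,\ell_s$. Put $Y_j=Y_{j-1}\cup(K\cap\ell_j)$, so that $Y_s=K$. The set $K\cap L_{N+1}$ is $P(K)$-convex, while $Z(g)$ and the sets $K\cap\ell_j$ are hulls. By (C2) and Lemma \ref{Kpc}, each $Y_j$ is polynomially convex.

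Suppose that $\phi$ has been extended to $Y_{j-1}$. The set $Y_{j-1}\cap\ell_j$ is compact and polynomially convex in the plane $\ell_j$, so its complement there is connected. The restriction of $\phi$ to this set extends to $\ell_j$. For $n=1$ this is Borsuk's theorem, and for $n\ge2$ it holds because $\dim\ell_j=2\le2n-1$. So $\phi$ extends to $Y_j$. After $s$ steps it is defined on $K$.

\medskip
{\sl Step 2:} We determine the convex dimension and the ranks.

By Lemma \ref{pc}, the sphere $\Phi(\partial D)$ is $P(K)$-convex. A homeomorphism of it onto $S^{2n-1}$ does not extend to the cell $S\subseteq K$. So \Ext{2n-1} fails, and $d(P(K))\ge2n$ by Lemma \ref{mono}. Step 1 and Theorem \ref{formula} now give $d(P(K))=2n$, $\bsr(P(K))=n$ and $\dsr(P(K))=n+1$.

Finally, $K$ lies in a countable union of $C^1$-manifolds of real dimension at most $2n$. Its image under a polynomial map $p:\C^m\to\C^{n+1}$ therefore has measure zero. So $p-c\in U_{n+1}(P(K))$ for arbitrarily small $c\in\C^{n+1}$. Hence $\tsr(P(K))\le n+1$, and equality holds because $\dsr\le\tsr$.
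\end{proof}

\begin{corollary}
The values taken by the pair $(\bsr(A),\dsr(A))$ on commutative unital Banach algebras are exactly $(n,n)$ and $(n,n+1)$ for $n\ge1$, and $(\infty,\infty)$. Each of them is taken by a uniform algebra.
\end{corollary}

\begin{proof}
Theorem \ref{formula} excludes all other values. The listed ones are taken by $C([0,1]^{2n-1})$, by the algebra in Theorem \ref{example}, and by the algebra of continuous functions on the Hilbert cube.
\end{proof}

\noindent{\bf Remark.}
The dimension $2n$ in Theorem \ref{example} cannot be lowered. For a compact set $K'\subseteq\C^N$, the algebra $P(K')$ receives a dense morphism from an $N$-dimensional polydisk algebra, and so $\dsr(P(K'))\le\lfloor N/2\rfloor+1$ by \cite{cs2}.

The bound $\bsr(B)\le\bsr(A)+1$ in Corollary \ref{dense} is also sharp. The cell $S$ is a polynomially convex subset of a totally real $C^1$-manifold, so $P(S)=C(S)$ by \cite{rs} and the Oka--Weil theorem. The restriction map $P(K)\to C(S)$ is therefore a dense morphism from a uniform algebra of Bass stable rank $n$ to one of Bass stable rank $n+1$.

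\end{document}
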